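\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\def\finito{{\hspace*{\fill}\mbox{$\blacksquare$}}\medskip}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Near-optimal hardness of approximation for minimum-weight decoding of surface and color codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fault-tolerant quantum computer needs a decoder that is both fast and accurate. We ask how close to the minimum weight a polynomial-time decoder can come, for the toric and planar surface codes under depolarizing noise and for the $4.8.8$ color code under independent $X$ and $Z$ errors.

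Bazzi and Khater showed that, on $N$ qubits, an additive error of order $N^{1/14}$ is unavoidable unless $P=NP$ ($N^{1/18}$ for the planar code). Under the same assumption, we raise the gap to $N^{\alpha}$ for every $\alpha<1$, for all three codes. If $3$SAT with $m$ clauses requires time $2^{m^{1-o(1)}}$, the gap grows to $N/(\log N)^{1+\eta}$ for every $\eta>0$. This is nearly tight. We give a $(1+\varepsilon)$-approximation running in time $2^{O(1/\varepsilon)}N^{O(1)}$, and hence a polynomial-time decoder with additive error $N/\log N$.

The reduction rests on gadgets of constant spacing, and on an amplification step that creates a gap of $\Omega(m)$ in a square of side $O(m)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological codes protect quantum information using only geometrically local checks. The standard examples in two dimensions are the toric code~\cite{Kit}, the planar surface code~\cite{BrK,DKLP}, and the color codes~\cite{BMD}. A natural goal for a decoder is to explain the observed syndrome by an error on as few qubits as possible. Following~\cite{BK}, we speak of \emph{Minimum-Weight} decoding when $X$, $Y$, and $Z$ each cost one, as is appropriate for the depolarizing channel. We speak of \emph{Separate Minimum-Weight} decoding when the $X$ and $Z$ parts are minimized independently.

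For surface codes the second problem is solved by matching~\cite{DKLP}. Fischer and Miyake~\cite{FM} proved hardness of surface-code decoding for Pauli noise that varies from qubit to qubit. For identically distributed noise, Walters and Turner~\cite{WT} proved that Separate Minimum-Weight decoding of color codes is NP-hard. Gu, Wang, and Kubica~\cite{GWK} and Bazzi and Khater~\cite{BK} did the same for Minimum-Weight decoding of surface codes. These are worst-case results, as are ours; the average case is studied in~\cite{GHK}.

Both hard problems have polynomial-time approximation schemes, due to Walters~\cite{Wal} and to Gu, Wang, and Kubica~\cite{GWKa}. The latter scheme runs in time $(\log N)^{O(1/\varepsilon)}N^{O(1)}$ on $N$ qubits, a bound that stays polynomial only for $\varepsilon=\Omega(\log\log N/\log N)$. In the other direction, Bazzi and Khater proved additive inapproximability gaps of $\Omega(N^{1/14})$ for the toric and $4.8.8$ color codes and $\Omega(N^{1/18})$ for the planar code. They formulated two conjectures that would give $\Omega(N^{1/6})$, and they asked how large the exponent can be.

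In this paper we show that every exponent below $1$ is attained. Under a stronger hypothesis on $3$SAT, we identify the best additive error achievable in polynomial time as $N/(\log N)^{1+o(1)}$.

We now relate our techniques to earlier work. Our gadgets are analyzed by counting defects, an idea used for exact decoding in~\cite{WT,GWK}. The reduction in~\cite{GWK} also fits in a square of linear side. The gadgets of~\cite{BK} are instead kept apart by a distance $\Theta(m^5)$, where $m$ is the number of clauses, and this is one source of the small exponent. We design new gadgets for which the count is stable: an error that exceeds the counting bound by $k$ misbehaves in only $O(k)$ gadgets. Gaps then add up over copies of an instance, and the boundary of the code is irrelevant.

Lower bounds for planar approximation schemes go back to Marx~\cite{Marx}. The usual route starts from a gap version of $3$SAT. It either loses polylogarithmic factors in a PCP~\cite{Din} or assumes the hardness of the gap problem~\cite{KNW,CKO}. We create the gap inside the plane with only a constant-factor loss. The coding tools for this step are borrowed: tensor products of algebraic-geometry codes as in the constant-rate PCPs of~\cite{BKKMS}, arithmetization by multiplication codes~\cite{Meir}, and re-encoding along one axis at a time~\cite{Spi}.

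Our approximation scheme, like that of~\cite{GWKa}, is a dynamic program in the style of Arora~\cite{Aro}. The improved dependence on $\varepsilon$ comes from adapting the sparsity-sensitive patching that Kisfaludi-Bak, Nederlof, and W\k{e}grzycki~\cite{KNW} introduced for the traveling salesman problem.

\subsection{Preliminaries}\label{prel}

\subsubsection{The codes}

\emph{Primal vertices} are the points of $\Z^2$, and \emph{dual vertices} are the points of $(\Z+\frac12)^2$. Vertices of the same kind at distance one are joined by an edge. Each primal edge crosses one dual edge, and a qubit sits at the crossing. We identify the qubit with either edge and call it \emph{incident} to their four endpoints.

An \emph{error} is a pair $E=(E_p,E_d)$ of sets of qubits. Its \emph{support} is $E_p\cup E_d$, and its \emph{weight} $|E|$ is the size of the support. Its \emph{syndrome} consists of the primal vertices of odd degree in $E_p$ and the dual vertices of odd degree in $E_d$. These vertices are the primal and dual \emph{defects}.

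The \emph{toric code} is obtained by reducing coordinates modulo $L$, so $N=2L^2$. The \emph{planar surface code} keeps the qubits and vertices in $[\frac12,L-\frac12]\times[0,L-1]$, so $N=2L^2-2L+1$.

The \emph{$4.8.8$ color code} on the torus replaces each toric-code qubit $q$ by the four corners of a small axis-parallel square, so $N=8L^2$. Each square carries a check on its four corners. Each primal or dual vertex carries an octagonal check, which contains the two corners facing that vertex in each of the four neighboring squares. An $X$-error is a set of qubits, its weight is its size, and its syndrome is the set of checks that it meets an odd number of times.

\subsubsection{Decoders and hypotheses}

By \emph{the three codes} we mean the two surface codes with Minimum-Weight decoding and the color code with decoding of $X$-errors. A \emph{decoder} is a deterministic algorithm that receives the syndrome of some error and returns an error with that syndrome. We write $W^*$ for the least possible weight. The decoder has \emph{additive error} $g(N)$ if its output always has weight at most $W^*+g(N)$. Running times are measured in terms of $N$.

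The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} is equivalent to the following statement~\cite{MIT}: for no $\delta<1$ can $3$SAT with $m$ clauses be solved in time $2^{O(m^\delta)}$. We avoid the Exponential Time Hypothesis, since refutations of it have recently been announced. Those algorithms are consistent with SH; see~\cite{MIT}.

\subsection{Summary of results}

All our lower bounds come from one unconditional reduction.

\begin{theorem}\label{gapthm}
\textbf{\emph{(Gap reduction)}}
There are a constant $c>0$ and an algorithm with the following behavior. The input is a $3$-CNF formula $\phi$ with $m$ clauses and one of the three codes on $N\ge m^2/c$ qubits. In time $N^{O(1)}$, the algorithm outputs a syndrome and an integer $B$ such that $W^*=B$ if $\phi$ is satisfiable, and $W^*>B+cN/m$ otherwise.
\end{theorem}

Different choices of $N$ give the following.

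\begin{theorem}\label{hardthm}
\textbf{\emph{(Inapproximability of decoding)}}
Consider any of the three codes.
\begin{itemize}
\item[(a)] If $P\ne NP$, then for every $\alpha<1$, no polynomial-time decoder has additive error $O(N^\alpha)$.
\item[(b)] Let $\delta>0$. If $3$SAT cannot be solved in time $2^{O(m^\delta)}$, then no polynomial-time decoder has additive error $O(N/(\log N)^{1/\delta})$. In particular, SH rules out $O(N/(\log N)^{1+\eta})$ for every $\eta>0$.
\item[(c)] Under SH, for no $\delta<1$ is there a $(1+\varepsilon)$-approximation scheme running in time $2^{O(1/\varepsilon^{\delta})}N^{O(1)}$.
\end{itemize}
\end{theorem}

The next theorem shows that neither exponent obtained from SH can be improved.

\begin{theorem}\label{algthm}
\textbf{\emph{(Approximation scheme)}}
For each of the three codes, given a syndrome and $0<\varepsilon\le1$, an error with that syndrome and weight at most $(1+\varepsilon)W^*$ can be found deterministically in time $2^{O(1/\varepsilon)}N^{O(1)}$. In particular, ratio $1+1/\log N$, and hence additive error $N/\log N$, is achievable in polynomial time.
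\end{theorem}

Finally, a hypothesis of the type used in Theorem~\ref{hardthm}(b) is necessary for a gap of the form $N/(\log N)^{O(1)}$.

\begin{theorem}\label{convthm}
\textbf{\emph{(Converse)}}
Let $\delta>0$. If $3$SAT can be solved in time $2^{O(m^\delta)}$, then each of the three codes has a polynomial-time decoder with additive error $O(N/(\log N)^{1/(2\delta)})$.
\end{theorem}

\subsection{Paper organization}

Section~\ref{embed} constructs the gadgets. Section~\ref{hard} amplifies the gap and proves Theorems~\ref{gapthm} and~\ref{hardthm}. Section~\ref{upper} proves Theorems~\ref{algthm} and~\ref{convthm}, and Section~\ref{conc} lists extensions and open questions. The coding-theoretic lemma behind the amplification is proved in Appendix~\ref{appA}.

\section{Embedding formulas in the lattice}\label{embed}

\subsection{Outline of the reduction}

We reduce from formulas that come with a drawing.

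\begin{definition}[Grid formulas]
A \emph{grid formula of side $K$} is a CNF formula in which every variable is a vertical segment and every clause is a horizontal segment, with endpoints in $\{0,\dots,K-1\}^2$. Distinct variables are disjoint, and so are distinct clauses. A clause contains each variable at most once and meets all of its variables. It may cross other variables as well.

The \emph{deletion number} $\del(\psi)$ is the least total number of variables and clauses whose deletion makes $\psi$ satisfiable. Deleting a variable removes, at no further cost, every clause that contains it.
\end{definition}

The purpose of this section is to prove the following.

\begin{lemma}[Embedding Lemma]\label{emblem}
Given a grid formula $\psi$ of side $K$ and a toric or planar code with $L\ge50K$, one can compute in polynomial time a syndrome and an integer $B$ such that
\[
W^*\ge B+\del(\psi)/4,
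\]
and $W^*=B$ if $\psi$ is satisfiable.
\end{lemma}

A variable will be a cycle of dual defects, whose two perfect matchings are its truth values. Primal paths can use the qubits of the chosen matching for free. A clause will consist of two tracks, each with an odd number of primal defects. The tracks can be joined for free only at a true literal.

\subsection{Sites, links, and gates}

We work on a coarse copy of $\Z^2$, whose points are called \emph{sites} and whose unit edges are called \emph{links}. The site $u$ is placed at the primal vertex $5u$. Its \emph{cell} is the $5\times5$ square centered there. The sides of the cells, called \emph{walls}, run along the dual lattice.

For a unit vector $e$, the \emph{gate} of the link $\{u,u+e\}$ is the qubit with primal edge $\{5u+2e,5u+3e\}$. Its dual edge is the middle one of the five edges on the wall between the two cells.

The \emph{ball} of $u$ is the set of primal vertices within $L_1$-distance $2$ of $5u$. The balls are disjoint. A primal edge that crosses a wall and has an endpoint in the ball of $u$ is the gate of a link at $u$.

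\subsection{Variable gadget}

The variable $\{i\}\times[j_1,j_2]$ is given the \emph{run} of sites $\{4i\}\times[8j_1-1,8j_2+4]$. Its \emph{loop} is the boundary of the union of the cells of the run. Every dual vertex on the loop is made a defect.

The loop is an even cycle, so it has two perfect matchings. The gates on it are those of the links with exactly one endpoint in the run. Consecutive gates along the loop are five edges apart, so they belong to different matchings. The left and right gates of the top row are ten edges apart, so they belong to the same one. Hence one matching contains the left and right gates of exactly the odd rows. We call it \emph{True}. The other contains those of exactly the even rows, and we call it \emph{False}.

\subsection{Clause gadget}

The clause $[i_1,i_2]\times\{j\}$ is given the \emph{block} of sites $[4i_1-1,4i_2+1]\times[8j,8j+3]$. We call its four rows \emph{levels} $0,1,2,3$. The \emph{network} of the clause consists of the following links inside the block (see Figure~\ref{fig}):
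\begin{itemize}
\item all horizontal links;
\item in every odd column, the links between levels $0,1$ and between levels $2,3$;
\item in the column of each positive literal, the links between levels $1,2$ and between levels $2,3$;
\item in the column of each negative literal, the links between levels $0,1$ and between levels $1,2$.
\end{itemize}
The two \emph{terminals} are the sites at levels $0$ and $3$ of the leftmost column.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.55]
\foreach \y in {0,...,3}{\draw[blue,thick](-1,\y)--(9,\y); \node[left] at (-1.4,\y){\scriptsize $\y$};}
\foreach \x in {-1,1,...,9}{\draw[blue,thick](\x,0)--(\x,1) (\x,2)--(\x,3);}
\draw[blue,thick](0,1)--(0,3) (8,0)--(8,2);
\foreach \x/\lab in {0/x,4/y,8/z}{\draw[red,dashed](\x-0.5,-1.5) rectangle (\x+0.5,4.5); \node at (\x,5){$\lab$};}
\foreach \x in {-1,...,9}{\foreach \y in {0,...,3}{\fill(\x,\y) circle (2pt);}}
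\draw(-1,0) circle (6pt) (-1,3) circle (6pt);
\end{tikzpicture}
\caption{\textbf{The clause $x\vee\bar z$, crossing the variable $y$.} Dots are sites, solid lines form the network, dashed lines are loops, and the terminals are circled.}\label{fig}
\end{figure}

If the gate of a network link is not on a loop, we make both endpoints of its dual edge defects and call this edge a \emph{dimer}. For every site $u$ of the block, we make the four primal neighbors of $5u$ defects, except that the left neighbor is omitted at the two terminals.

This completes the syndrome. Let $S_p$ and $S_d$ be its sets of primal and dual defects. Both have even size, so the syndrome is that of some error. Define the \emph{baseline cost}
\[
B=|S_p|+|S_d|/2 .
\]
After a translation by $(10,10)$, all defects and balls, together with their incident edges, lie in $[1,L-2]^2$. The construction and its analysis are therefore the same for the toric and planar codes.

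\begin{lemma}[Separation properties]\label{geom}
\hfill
\begin{itemize}
\item[(G1)] A dual edge joining two dual defects is a loop edge or a dimer. Distinct loops and dimers are vertex-disjoint.
\item[(G2)] A qubit incident to a primal defect is incident to no other defect.
\item[(G3)] If a link has an endpoint in a block and is not in the network of that block, then its gate is neither a loop edge nor a dimer.
\end{itemize}
\end{lemma}
{\em Proof.}
Distinct loops are at distance at least $5$. A loop is a union of whole walls. A dimer lies on a wall that belongs to no loop, at distance $2$ from every other wall. This gives (G1).

No two primal defects are adjacent. If a qubit is incident to the defect $5u+e$, then its dual endpoints are within $L_\infty$-distance $3/2$ of $5u$, so they are not on a wall. This gives (G2).

Blocks are disjoint, so the gate in (G3) is not a dimer. The columns next to a block are not multiples of $4$, and a run containing one of the rows $8j-1,\dots,8j+4$ contains them all. Thus a run that meets or is adjacent to a block passes through it vertically and extends beyond it at both ends. Consequently, a link with an endpoint in the block and exactly one endpoint in the run is a horizontal link inside the block. Such a link is in the network.
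\finito

\subsection{Correctness of the embedding}

Lemma~\ref{emblem} is the combination of the next two lemmas.

\begin{lemma}[Completeness]
If $\psi$ is satisfiable, then some error of weight $B$ has the constructed syndrome.
\end{lemma}
{\em Proof.}
Let $E_d$ consist of all dimers and of the loop matchings selected by a satisfying assignment. It has $|S_d|/2$ qubits and produces exactly the defects $S_d$. Call a network link \emph{open} if its gate is in $E_d$.

In each block, the terminals are joined by open links. Indeed, whether or not a run passes between two consecutive odd columns, they are joined by open links at level $0$ or at level $1$. So the sites of the odd columns at levels $0,1$ are all connected, and the same holds for levels $2,3$. At a true positive literal, the horizontal links at levels $1$ and $3$ are open, and the column of the literal joins them. A true negative literal joins levels $0$ and $2$ in the same way.

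Choose a simple open path between the terminals of each block, and let $J$ be the union of these paths. Put the gates of $J$ in $E_p$. For each primal defect $5u+e$, add its edge to $5u+2e$ if $\{u,u+e\}\in J$, and its edge to $5u$ otherwise.

Each primal defect now has degree $1$, and each vertex $5u+2e$ has degree $0$ or $2$. The vertex $5u$ has degree $2$ if $u$ is a terminal, and degree $4-\deg_J(u)\in\{2,4\}$ at the other sites of a block. Hence $E_p$ produces exactly $S_p$. The gates of $J$ are already in $E_d$, so the weight is $|S_d|/2+|S_p|=B$.
\finito

\begin{lemma}[Soundness]\label{sound}
Every error $E$ with the constructed syndrome satisfies $|E|\ge B+\del(\psi)/4$.
\end{lemma}
{\em Proof.}
Let $A$ be the support of $E$. Call a qubit of $A$ \emph{stray} if it is not a loop edge, not a dimer, and not incident to a primal defect. Call a dual defect \emph{heavy} if at least two qubits of $A$ are incident to it. Let $n_s$ and $n_h$ be the numbers of stray qubits and heavy defects.

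\medskip\noindent\emph{Step 1. Counting.}
Give each qubit a charge of $1$ for every incident primal defect and $1/2$ for every incident dual defect. By (G1) and (G2), stray qubits have charge at most $1/2$, and the other qubits of $A$ have charge exactly $1$. Every defect is incident to a qubit of $A$, so the total charge of $A$ is at least $B+n_h/2$. Therefore
\begin{equation}\label{count}
|E|\ge B+(n_h+n_s)/2 .
\end{equation}

\noindent\emph{Step 2. Variables.}
Delete each variable whose loop contains a heavy defect or a defect incident to a stray qubit. A stray qubit is incident to at most one dual defect, so at most $n_h+n_s$ variables are deleted. On any other loop, each vertex is incident to exactly one qubit of $A$, and that qubit is a loop edge. Thus $A$ restricts to a perfect matching of the loop, which gives the variable a value.

\medskip\noindent\emph{Step 3. Clauses.}
Consider a clause that contains no deleted variable and is false under these values. Let $U$ be the set of sites at levels $0$ and $1$ of its block, changed as follows. In the column of each positive literal, remove the site at level $1$. In the column of each negative literal, add the site at level $2$.

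The only network links leaving $U$ are the horizontal links at the removed and added sites. Their gates lie on the loops of the literals, in an odd row for a positive literal and in an even row for a negative one. Since all the literals are false, none of these gates is in $A$.

The set $U$ contains exactly one terminal, so the union of its balls contains $4|U|-1$ primal defects. This number is odd. Hence some edge $q\in E_p$ has exactly one endpoint in that union. We claim that $q$ is stray. It is not incident to a primal defect, because such edges lie inside a single ball. If it were a loop edge or a dimer, it would cross a wall and would therefore be the gate of a link leaving $U$. By (G3) this link would be in the network, which we have just excluded.

So the clause has a stray qubit touching one of its balls. Balls in different blocks are at distance at least $6$, so there are at most $n_s$ such clauses. Deleting them leaves a satisfied formula. By~\eqref{count},
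\[
\del(\psi)\le n_h+2n_s\le4(|E|-B).
\]
\finito

\section{Hardness of approximation}\label{hard}

The deletion number is additive over formulas on disjoint sets of variables. We can therefore fill the lattice with copies of a grid formula $\psi$ of side $K$, and obtain a gap of order $N\del(\psi)/K^2$.

\begin{remark}
\emph{A $3$-CNF formula with $m$ clauses is a grid formula of side $3m$: give each variable a column and each clause a row. If it is unsatisfiable, its deletion number is at least $1$, and the gap is $\Omega(N/m^2)$. This already suffices for Theorem~\ref{hardthm}(a), which thus needs neither a PCP theorem nor Appendix~\ref{appA}.}
\end{remark}

To reach $\Omega(N/m)$, we raise the deletion number to $\Omega(m)$ while keeping the side $O(m)$.

\subsection{Strong grid formulas}

We start from a system of tests that together read only $O(m)$ bits. A \emph{plane} of $[s]^{12}$ is obtained by fixing all but two coordinates. There are $66s^{10}$ planes, and each point lies in $66$ of them. The distance between two words is the number of points at which they differ.

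\begin{lemma}[Plane Test Lemma]\label{planelem}
There are constants $b$ and $\gamma>0$ for which the following holds. Given a $3$-CNF formula $\phi$ with $m$ clauses, one can compute in polynomial time an integer $s$ with $s^{12}=\Theta(m)$ and, for each plane $\Pi$ of $[s]^{12}$, a Boolean circuit of size $O(s^5)$ whose input is a word $\Pi\to\{0,1\}^b$.

For $y:[s]^{12}\to\{0,1\}^b$, let $d_\Pi(y)$ be the distance from $y|_\Pi$ to the nearest word accepted by this circuit, or $s^2$ if there is none. Then:
\begin{itemize}
\item[(a)] if $\phi$ is satisfiable, some $y$ has $d_\Pi(y)=0$ for all $\Pi$;
\item[(b)] otherwise, every $y$ has $\sum_\Pi d_\Pi(y)\ge\gamma s^{12}$.
\end{itemize}
\end{lemma}

The proof is deferred to Appendix~\ref{appA}. The circuits have superlinear total size. However, a square of side $\Theta(m)$ has enough area to hold many copies of each of them, and this is what we exploit.

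\begin{lemma}[Amplification Lemma]\label{amplem}
Given a $3$-CNF formula $\phi$ with $m$ clauses, one can compute in polynomial time a grid formula $\psi$ of side $O(m)$. It is satisfiable if $\phi$ is, and it has $\del(\psi)=\Omega(m)$ otherwise.
\end{lemma}
{\em Proof.}
\emph{Construction.} Introduce a \emph{master variable} for each bit of $y$. For each plane $\Pi$, build a gadget with $s^2$ \emph{stages}. Stage $\ell$ has a fresh vector $w_\ell$ of $bs^2$ input variables. It also has a fresh copy of the usual gate-by-gate CNF stating that the circuit of $\Pi$ accepts $w_\ell$. Add two clauses for each bit of each equality in
\[
y|_\Pi=w_1=w_2=\dots=w_{s^2}.
\]
The variables and equality clauses that concern one bit form a \emph{chain}. The variables of $w_1$ are the \emph{ports} of the gadget. A gadget has $O(s^7)$ variables and clauses. If $\phi$ is satisfiable, then so is $\psi$, by Lemma~\ref{planelem}(a).

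\medskip\noindent\emph{Soundness.}
Suppose that $\phi$ is unsatisfiable and that deleting a set $Z$ makes $\psi$ satisfiable. Take a satisfying assignment of what remains, extend it arbitrarily to the deleted variables, and let $y$ be the value of the master variables. Let $z_\Pi$ count the elements of $Z$ in the stages and chains of $\Pi$. Only master variables are counted for more than one plane, so $\sum_\Pi z_\Pi\le66|Z|$.

We claim that $d_\Pi(y)\le z_\Pi$. This is clear if $z_\Pi\ge s^2$. Otherwise some stage $\ell$ contains no element of $Z$, so $w_\ell$ is accepted. For every bit in which $w_\ell$ differs from $y|_\Pi$, the chain of that bit contains an element of $Z$. The chains of $\Pi$ are disjoint, and the claim follows. Lemma~\ref{planelem}(b) now gives $|Z|\ge\gamma s^{12}/66=\Omega(m)$.

\medskip\noindent\emph{Layout.}
Give every master variable and every port its own column, as a segment of full height. Give every clause that relates a master variable to a port its own row, as a segment of full width. This takes $O(s^{12})$ rows and columns.

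Divide the gadgets into $66s^5$ groups of $s^5$. Each group receives a vertical strip of consecutive columns, consisting of its $bs^7$ port columns and $O(s^7)$ work columns. Below the full-width rows, stack the gadgets of the group inside the strip, each in its own band of $O(s^7)$ rows. In its band, each non-port variable of a gadget takes a work column, and each remaining clause takes a row across the strip.

The strips have total width $66s^5\cdot O(s^7)$, and the bands of a strip have total height $s^5\cdot O(s^7)$. Both are $O(s^{12})=O(m)$.
\finito

\subsection{Toric and planar surface codes}

{\em Proof of Theorem~\ref{gapthm} for the surface codes.}
Let $\psi$ be the formula of Lemma~\ref{amplem}, of side $K=O(m)$. For small enough $c$, the hypothesis $N\ge m^2/c$ gives $L\ge50K$. Put $t=\lfloor L/(50K)\rfloor\ge L/(100K)$. A $t\times t$ array of disjoint copies of $\psi$ is a grid formula of side $tK$, to which we apply the Embedding Lemma. If $\phi$ is satisfiable, then $W^*=B$. Otherwise
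\[
W^*-B\ge t^2\del(\psi)/4=\Omega(L^2m/K^2)=\Omega(N/m).
\]
\finito

\subsection{4.8.8 color code}

Bazzi and Khater~\cite{BK} observed that, when no square check is violated, decoding the color code is the same as decoding the toric code with all weights doubled. This is all that the lower bound needs. For the algorithms, we extend their correspondence to arbitrary syndromes. Given a set $G$ of surface-code qubits, let $\cost_G(E)$ be the number of qubits outside $G$ in the support of $E$.

\begin{lemma}[Color-code correspondence]\label{colorlem}
Consider a color-code syndrome, and let $G$ be its set of violated squares. One can compute a toric-code syndrome $S$ such that the color-code optimum is
\[
W^*=|G|+2\min\{\cost_G(E): E\text{ has syndrome }S\}.
\]
Each such $E$ can be converted in polynomial time into a color-code solution of weight $|G|+2\cost_G(E)$. If $G=\emptyset$, then $S$ is the set of violated octagons.
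\end{lemma}
{\em Proof.}
Flip the northeast corner of each square in $G$. This maps the color-code solutions bijectively to the errors that are even on every square and violate a fixed set $S$ of octagons.

An even pattern on a square has equal parities on its north and south sides, and equal parities on its east and west sides. These two bits are a toric-code error on the corresponding qubit, with the same effect on the four neighboring checks. Each value of the two bits comes from exactly two patterns, which are complementary.

On a square outside $G$, the lighter pattern has weight $0$ if both bits vanish and weight $2$ otherwise. On a square in $G$, undoing the flip gives two complementary odd patterns, and the lighter one has weight $1$. Summing over the squares proves the lemma.
\finito

Taking $G=\emptyset$ doubles both $B$ and the gap, while $N$ grows by a factor of $4$. This completes the proof of Theorem~\ref{gapthm}.

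\subsection{Consequences for decoding}

{\em Proof of Theorem~\ref{hardthm}.}
Suppose that a decoder has additive error at most $cN/m$ on some code with $N\ge m^2/c$ qubits. On the syndrome of Theorem~\ref{gapthm}, its output has weight at most $B+cN/m$ if and only if $\phi$ is satisfiable. Consecutive code sizes differ by a bounded factor, so we may choose $N$ up to a constant factor.

For (a), we need $N^{1-\alpha}$ to exceed a constant multiple of $m$. Some $N=m^{O(1)}$ suffices, and $3$SAT is then in $P$.

For (b), we need $(\log N)^{1/\delta}$ to exceed a constant multiple of $m$. Some $N=2^{O(m^\delta)}$ suffices, and $3$SAT is then solved in time $2^{O(m^\delta)}$.

For (c), we may assume $\delta>0$. Take $N=\Theta(m^2)$ and $\varepsilon=c/m$. Since $W^*\le N$, the scheme has additive error at most $cN/m$, and it runs in time $2^{O(m^\delta)}$.
\finito

\begin{remark}
\emph{The reduction loses only a constant factor, so it also gives finer information. Suppose that a polynomial-time decoder has additive error $o\bigl(N/(\log N\sqrt{\log\log N})\bigr)$. Taking $\log N$ to be a small multiple of $m/\sqrt{\log m}$ solves $3$SAT in time $O(2^{\eta m/\sqrt{\log m}})$ for every $\eta>0$. This would beat the bound $2^{O(m/\sqrt{\log m})}$ reported in~\cite{MIT} for the recent subexponential algorithms.}
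\end{remark}

\section{Upper bounds}\label{upper}

We treat the three codes together through the following lemma.

\begin{lemma}\label{dplem}
Given a toric- or planar-code syndrome, a set $G$ of qubits, and an integer $r\ge1$, one can find in time $2^{O(r)}N^{O(1)}$ an error $E$ with that syndrome such that
\[
\cost_G(E)\le\cost_G(E^*)+400|E^*|/r
\]
for every error $E^*$ with that syndrome.
\end{lemma}
{\em Proof of Theorem~\ref{algthm} using Lemma~\ref{dplem}.}
Take $r=\lceil800/\varepsilon\rceil$, and let $E^*$ have minimum cost. For the surface codes, take $G=\emptyset$. For the color code, apply Lemma~\ref{colorlem} and note that $|E^*|\le|G|+\cost_G(E^*)\le W^*$.
\finito

\subsection{Traces and sparse sets}

Double all coordinates. The qubits and vertices then become the \emph{nodes} of a square grid graph, in which each qubit is adjacent to its incident vertices. Primal vertices have two even coordinates, and dual vertices have two odd ones. In this section, edges are edges of this graph.

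The \emph{trace} of $E$ consists of the edges from the qubits of $E_p$ to their primal neighbors and from the qubits of $E_d$ to their dual neighbors. An edge set is the trace of an error with the given syndrome exactly when it meets a condition at each node. At a vertex, its degree has the prescribed parity. At a qubit, opposite edges are both present or both absent. The cost is the number of qubits outside $G$ that the trace touches.

A \emph{vertical cut} of a rectangle of nodes is the set of its edges between two consecutive columns. The \emph{position} of such an edge is its row, and its \emph{type} is the parity of its position. Horizontal cuts are defined symmetrically.

\begin{definition}[Sparse sets]
A subset of a cut is \emph{sparse} if the following holds for each type. After at most three of its edges of that type are discarded, the remaining positions are at most $k$ terms of an integer arithmetic progression of length at most $\lceil r^2/k\rceil$, for some $1\le k\le r$.
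\end{definition}

Subsets of sparse sets are sparse. There are $N^{O(1)}$ choices for the discarded edges and for the start and step of the progression. Moreover,
\[
\sum_{j\le k}\binom{\lceil r^2/k\rceil}{j}\le(2\mathrm e)^k(r/k)^{2k}=2^{O(r)} .
\]
So a cut has $2^{O(r)}N^{O(1)}$ sparse subsets, and they can be listed within the same time bound.

\subsection{Patching a cut}

Fix $E^*$, and let $T$ be its trace. For $e\in T$, consider the cut through $e$ that runs across the whole code. Let $p(e)$ be the distance from $e$ to the preceding edge of $T$ of the same type in that cut. On the torus, the order is cyclic. On the plane, we set $p(e)=\infty$ if there is no preceding edge. Put
\[
\mu(e,a)=\min\{\,p(e),\ (a/r)^2/p(e)\,\}.
\]
The next lemma is the lattice version of the patching argument of~\cite{KNW}.

\begin{lemma}[Patching]\label{patchlem}
Let $\sigma$ be a vertical cut with at most $a$ edges, and suppose that the code has at least two columns on each side of it. There is an error $P_\sigma$ with empty syndrome such that the trace of $E^*+P_\sigma$ is sparse on $\sigma$ and
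\[
|P_\sigma|\le2\sum_{e\in T\cap\sigma}\mu(e,a).
\]
The trace of $P_\sigma$ lies within the rows of $\sigma$ and the two columns on each side of $\sigma$. The same holds for horizontal cuts.
\end{lemma}
{\em Proof.}
Let $\sigma$ lie between columns $x$ and $x+1$, and let $y<y'$ be positions of the same type. One of the column pairs $(x-1,x+1)$ and $(x,x+2)$ has the parity of $y$. The rectangle bounded by these columns and by the rows $y,y'$ turns only at vertices, so it is the trace of an error with empty syndrome. This error has weight $y'-y+2\le2(y'-y)$. On $\sigma$, it toggles exactly the positions $y$ and $y'$.

Treat each type separately. Let $y_1<y_2<\cdots$ be the positions of that type in $T\cap\sigma$. For $j\ge2$, the edge at $y_j$ has $p(e)=p_j:=y_j-y_{j-1}$. Call $y_j$ \emph{near} if $p_j\le a/r$, and \emph{far} otherwise.

Go through the near positions in decreasing order. If $y_j$ is currently occupied, toggle $y_j$ and $y_{j-1}$. This adds weight at most $2\sum_{\rm near}p_j$, and only $y_1$ and far positions can remain occupied.

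Let $k$ be the number of far positions, so $k\le r$. If $k\ge1$, take the progression that starts at $y_1$ and has step $2\lceil ak/(2r^2)\rceil$. At most $\lceil r^2/k\rceil$ of its terms are positions of $\sigma$. Use one toggle to move each occupied far position to the nearest term at or below it. The distance moved is even and smaller than the step, so it is less than $ak/r^2$. By the Cauchy--Schwarz inequality,
\[
k^2\le\Bigl(\sum_{\rm far}p_j\Bigr)\Bigl(\sum_{\rm far}1/p_j\Bigr)\le a\sum_{\rm far}1/p_j .
\]
Hence these moves add weight at most $2ak^2/r^2\le2\sum_{\rm far}(a/r)^2/p_j$.
\finito

Note that the resulting set uses only one discarded edge of each type, namely the one at $y_1$.

\subsection{Proof of Lemma~\ref{dplem}}

We first show that some cheap solution is sparse on all cuts of a recursive dissection. We then search for such a solution.

\medskip\noindent\emph{Step 1. Choose the cuts.}
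On the torus, first cut the grid open into a square of side $a=2L$. Among the $a$ full vertical cuts, use the one that minimizes $\sum_{e\in T\cap\sigma}\mu(e,a)$, and do the same horizontally. Since $\mu(e,a)\le a/r$, the two patches have total weight at most $2|T|/r$.

Now split rectangles recursively. If the longer side of a rectangle $R$ has $a\ge9$ nodes, divide that side into two parts of length between $a/3$ and $2a/3$. There are at least $a/4$ such cuts, and they are disjoint. So one of them has
\[
|P_\sigma|\le\frac8a\sum_{e\in T,\ e\text{ inside }R}\mu(e,a)
=\frac8r\sum_{e\in T,\ e\text{ inside }R}\min\Bigl\{\frac{r\,p(e)}{a},\frac{a}{r\,p(e)}\Bigr\}.
\]
The rectangles that contain a fixed edge $e$ are nested, and their longer side shrinks by a factor of at least $3/2$ every two steps. Consequently, the minima for $e$ sum to at most $6$ over the rectangles with $a\ge r\,p(e)$, and to at most $6$ over the others. These patches therefore have total weight at most $96|T|/r$.

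Let $E'=E^*+\sum_\sigma P_\sigma$, where every patch is computed from $E^*$. Since $|T|\le4|E^*|$, we have $\cost_G(E')\le\cost_G(E^*)+400|E^*|/r$.

\medskip\noindent\emph{Step 2. Check that the patches are compatible.}
Each recursive cut leaves at least three columns or rows on both sides. Its patch thus stays inside the rectangle being split, and it can meet another cut $\sigma$ only if $\sigma$ is made later inside that rectangle. The patch has depth two. So it misses $\sigma$ if the two cuts are parallel, and otherwise it can meet only the first two and last two edges of $\sigma$. The same conclusion holds for the two initial patches on the torus.

These four edges comprise at most two of each type. Together with $y_1$, this makes at most three discarded edges per type. Hence the trace of $E'$ is sparse on every cut of the dissection. The edges leaving a rectangle of the dissection through one side lie in a single cut, so the trace is sparse there too.

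\medskip\noindent\emph{Step 3. Run a dynamic program.}
A state consists of an arbitrary rectangle of nodes and a sparse set of outgoing edges on each of its sides. Its value is the cost of a choice of inner edges that meets the conditions at the nodes of the rectangle. If both sides have at most $8$ nodes, we minimize this cost by enumeration. Otherwise, we minimize the sum of the values of the two parts, over all cuts of the rectangle and all sparse subsets of the cut. Infeasible states have value $\infty$.

For the planar code, we return the solution for the whole grid. For the torus, we try all ways of cutting it open and all sparse subsets of the two initial cuts. There are $2^{O(r)}N^{O(1)}$ states and transitions. Every candidate is an error with the given syndrome, and by Step~2 the error $E'$ is a candidate. The algorithm does not depend on $E^*$, so the bound holds for every $E^*$.
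\finito

\subsection{Proof of Theorem~\ref{convthm}}

By Lemma~\ref{colorlem}, it suffices to minimize $\cost_G$ on a surface code up to $O(N/r)$, where $r=\lceil(\log N)^{1/(2\delta)}\rceil$ and $N$ is large. We use a standard decomposition into boxes~\cite{HM}.

Divide the rows and the columns into intervals of length between $r$ and $2r$. In each resulting box, find a minimum-cost error on its qubits that has the right parity at every vertex outside its outermost layer. Counting has circuits of linear size, so binary search and self-reduction do this with $O(r^2)$ calls to $3$SAT on $O(r^2)$ clauses. Each call takes time $2^{O(r^{2\delta})}=N^{O(1)}$. The restriction of a global optimum is feasible in every box, so the total cost is at most the optimum.

The vertices with the wrong parity lie in the outermost layers of the boxes. Select the first two and last two rows or columns of every interval. The selected rows and columns contain $O(N/r)$ qubits. The even ones form a connected primal subgraph that contains all wrong primal vertices, and the odd ones do the same for the dual vertices. On the torus, the number of wrong vertices of each kind is even. On the plane, both subgraphs contain boundary qubits incident to only one vertex of the relevant kind. In either case, paths within these subgraphs correct all the parities, at an extra cost of $O(N/r)$.
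\finito

\section{Extensions and open questions}\label{conc}

The error built for a satisfiable formula is supported near the gadgets, and Lemma~\ref{sound} uses only the parity constraints at the defects and in the balls. Theorems~\ref{gapthm} and~\ref{hardthm} therefore also hold for the rotated surface code, which contains a square patch of the lattice of side $\Omega(\sqrt N)$. Our argument bypasses the two conjectures of~\cite{BK} and does not decide them.

Two questions remain. First, we do not treat the hexagonal color code of~\cite{WT}. An analogue of the Embedding Lemma for that code would transfer all our lower bounds to it. Second, decoding with additive error $N/r$ is at least as hard as $3$SAT with $\Omega(r)$ clauses when $N\ge r^2$, and it reduces to $3$SAT with $O(r^2)$ clauses. Can the subexponential algorithms for $3$SAT be carried over to give a polynomial-time decoder with additive error $o(N/\log N)$?

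\appendix

\section{Proof of the Plane Test Lemma}\label{appA}

Throughout, $d=12$, $\F=\F_{1024}$, and all lines and planes are parallel to the axes. We first express $\phi$ by equations that each involve a single line. We then encode these equations so that one violation forces a constant fraction of the lines in some direction to fail. Finally, we group the lines into planes.

\subsection{Coding-theoretic tools}

For a linear code $C\subseteq\F^s$, the tensor code $C^{\otimes k}$ consists of the functions $[s]^k\to\F$ whose restriction to every line is in $C$. Its minimum distance is the $k$th power of that of $C$. We use two published results.

\begin{fact}[Multiplication codes~\cite{GS,SAKSD}]\label{ag}
For $s=31\cdot32^j$ with $j\ge1$, one can construct in time $s^{O(1)}$ linear codes $C\subseteq D\subseteq\F^s$ with the following properties. The code $C$ contains the all-ones word and has dimension at least $s/16$. The code $D$ has minimum distance at least $s/2$ and contains the coordinatewise product of any four words of $C$.
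\end{fact}

To obtain these parameters, take the $j$th field of the Garcia--Stichtenoth tower over $\F$. It has genus at most $s/31$, and it has $s$ rational places other than the place $P_\infty$. Let $a=\lfloor s/8\rfloor$, and let $C$ and $D$ be the evaluations of $\mathcal L(aP_\infty)$ and $\mathcal L(4aP_\infty)$ at these places. Then $\dim C\ge s/8-s/31$ by Riemann--Roch, and $D$ has distance at least $s-4a$. Generator matrices are computed in~\cite{SAKSD}.

\begin{fact}[Robust testing of tensor codes~\cite{Vid}, extending~\cite{BS}]\label{ltc}
For each $k\ge3$ there is $\beta_k>0$ such that the following holds for every linear code $C\subseteq\F^s$ of distance at least $s/2$ and every $f:[s]^k\to\F$. The relative distance from $C^{\otimes(k-1)}$ of the restriction of $f$ to a uniformly random axis-parallel hyperplane is, in expectation, at least $\beta_k$ times the relative distance of $f$ from $C^{\otimes k}$.
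\end{fact}

Applying Fact~\ref{ltc} for $k=d,d-1,\dots,3$ gives the same statement for a random plane of $[s]^d$ and the code $C^{\otimes2}$, with the constant $\beta=\beta_3\cdots\beta_d$.

Let $H\subseteq[s]$ be an information set of $C$, and let $h=|H|\ge s/16$. Every function $H^k\to\F$ extends uniquely to a word of $C^{\otimes k}$. Choose the least $s$ in Fact~\ref{ag} for which $\lfloor h/3\rfloor h^{d-1}\ge m$. Then $s^d=\Theta(m)$.

\subsection{Equations along lines}

The following is the classical routing argument of~\cite{Ben}.

\begin{lemma}\label{route}
Every permutation of $H^k$ is a composition of $2k-1$ permutations, each of which changes only one fixed coordinate. They can be found in polynomial time.
\end{lemma}
{\em Proof.}
The case $k=1$ is trivial. Otherwise, form a bipartite multigraph on two copies of $H^{k-1}$, with an edge from $z$ to $z'$ for each point $(i,z)$ that is mapped to a point $(i',z')$. This multigraph is $h$-regular, so it has a proper edge coloring with color set $H$. First change the first coordinate of each point to its color. Next move $z$ to $z'$ within each slice. By induction, this takes $2k-3$ steps, with the same sequence of axes in all slices. Finally, correct the first coordinate.
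\finito

Place the literal occurrences of $\phi$ at distinct points of $H^d$, with those of each clause on a common line in direction $1$. Let $\pi$ permute the occurrences of each variable cyclically and fix the unused points. Write $\pi=\pi_1\circ\dots\circ\pi_{2d-1}$ as in Lemma~\ref{route}. For an occurrence at $p$, let $v_p\in\{0,1\}$ be the value of its variable that makes it true.

Consider tables $f_0,\dots,f_{2d-2}:H^d\to\F$, put $f_{2d-1}=f_0$, and impose
\begin{equation}\label{system}
f_t(p)-f_{t-1}(\pi_t(p))=0\quad(1\le t\le2d-1,\ p\in H^d),
\qquad
\prod_{p\in\kappa}(f_0(p)-v_p)=0\quad(\kappa\text{ a clause}).
\end{equation}
The linear equations can be met exactly when $f_0=f_0\circ\pi$, that is, when $f_0$ gives each variable a single value. The product equations then say that each clause has a literal whose variable takes the satisfying value. Values outside $\{0,1\}$ satisfy no literal and can be replaced arbitrarily. So~\eqref{system} is solvable if and only if $\phi$ is satisfiable.

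The equations fall into $2d$ \emph{families}: one for each $t$, and one for the clauses. Each family has a direction. After padding with zero polynomials, it has one equation for each $p\in H^d$. That equation has degree at most $3$ and involves only the entries on the line through $p$ in the direction of the family.

\subsection{Encoding the equations}

From now on, the tables $f_t$ are defined on $[s]^d$. We describe the conditions for one family. Renumber the axes so that its direction is $1$, and write its equations as $P_{i,z}=0$ for $i\in H$ and $z\in H^{d-1}$. Here $P_{i,z}$ is a polynomial in formal variables $X_{t,j}$, with $j\in H$, and it is evaluated at $X_{t,j}=f_t(j,z)$.

For fixed $i$, each coefficient of $P_{i,z}$ is a function of $z\in H^{d-1}$. Extend it to a word of $C^{\otimes(d-1)}$. This defines $P_{i,z}$ for all $z\in[s]^{d-1}$. Let $\rho(i,z)$ be its value at $X_{t,j}=f_t(j,z)$. If every $f_t$ is in $C^{\otimes d}$, then each term of $\rho(i,\cdot)$ is a product of at most four words of $C^{\otimes(d-1)}$. In that case
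\begin{equation}\label{inD}
\rho(i,\cdot)\in D^{\otimes(d-1)}\qquad(i\in H).
\end{equation}

Give the family auxiliary tables $g_1,\dots,g_{d-1}:[s]^d\to\F$, and put $g_d=0$. Its \emph{line conditions} are:
\begin{itemize}
\item[(L$_1$)] $g_1=\rho$ at all points whose first coordinate is in $H$;
\item[(L$_k$)] $g_k=g_{k-1}$ at all points whose $k$th coordinate is in $H$, for $2\le k\le d$.
\end{itemize}
Condition (L$_k$) can be checked separately on each line in direction $k$. Call the collection of all tables \emph{well formed} if every $f_t$ is in $C^{\otimes d}$ and every auxiliary table of every family is in $D^{\otimes d}$.

\begin{lemma}\label{lines}
If $\phi$ is satisfiable, some well-formed collection meets all line conditions. Otherwise, every well-formed collection violates a line condition on at least $(s/2)^{d-1}$ parallel lines.
\end{lemma}
{\em Proof.}
Suppose that $\phi$ is satisfiable. Extend a solution of~\eqref{system} to words of $C^{\otimes d}$, and fix a family. Let $g_1$ be obtained by extending each $\rho(\cdot,z)$ from $H$ to a word of $C$. By~\eqref{inD}, $g_1\in C\otimes D^{\otimes(d-1)}$.

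For $k=2,\dots,d$, obtain $g_k$ from $g_{k-1}$ by replacing each line in direction $k$ with the word of $C$ that agrees with it on $H$. This applies a linear map $D\to C$ to the $k$th tensor factor. Hence $g_k\in C^{\otimes k}\otimes D^{\otimes(d-k)}$, and (L$_k$) holds. The last table is in $C^{\otimes d}$ and agrees on $H^d$ with $\rho$, which vanishes there. So it is zero, as required.

Conversely, if all line conditions hold, then $\rho=g_1=\dots=g_d=0$ on $H^d$ for each family, and~\eqref{system} is solved. Thus, if $\phi$ is unsatisfiable, some (L$_k$) fails at a point whose $k$th coordinate is some $i\in H$. On the hyperplane where the $k$th coordinate equals $i$, the difference between the two sides of (L$_k$) is a nonzero word of $D^{\otimes(d-1)}$, by well-formedness and~\eqref{inD}. It has at least $(s/2)^{d-1}$ nonzero entries, and these lie on distinct lines in direction $k$.
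\finito

\subsection{Completing the proof of Lemma~\ref{planelem}}

Let $\tau=O(1)$ be the total number of tables, and let $b=10\tau$. A word $y:[s]^d\to\{0,1\}^b$ lists the values of all the tables at each point. The circuit of a plane $\Pi$ checks three things: each $f_t|_\Pi$ is in $C^{\otimes2}$, each auxiliary table restricts to a word of $D^{\otimes2}$, and the line conditions hold on the $2s$ lines of $\Pi$.

Membership in the codes takes $O(s^3)$ gates. On each line there are $O(s)$ polynomials to evaluate, each with $O(s^3)$ terms. So the circuit has size $O(s^5)$, and it can be constructed in polynomial time. Part~(a) follows from Lemma~\ref{lines}.

For part~(b), let $\phi$ be unsatisfiable, fix $y$, and put $\Sigma=\sum_\Pi d_\Pi(y)$. For each table, the average relative distance of its restrictions to planes from $C^{\otimes2}$ or $D^{\otimes2}$, as appropriate, is at most $\Sigma/s^d$. By Fact~\ref{ltc}, the table differs from a word of its tensor code in at most $\Sigma/\beta$ points. So some well-formed $\tilde y$ is within distance $\tau\Sigma/\beta$ of $y$.

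By Lemma~\ref{lines}, $\tilde y$ fails on at least $(s/2)^{d-1}$ parallel lines. Partition $[s]^d$ into parallel planes that contain their direction. Each plane holds $s$ lines in that direction, so at least $2^{1-d}s^{d-2}$ of these planes reject $\tilde y$.

On such a plane, every accepted word differs from $\tilde y|_\Pi$ in some table. Both versions of that table are in $D^{\otimes2}$, so they differ in at least $s^2/4$ points. Therefore $d_\Pi(y)\ge s^2/4-\operatorname{dist}(y|_\Pi,\tilde y|_\Pi)$. The rejecting planes are disjoint, and summing over them gives
\[
\Sigma\ge2^{-d-1}s^d-\tau\Sigma/\beta .
\]
Part~(b) follows with $\gamma=2^{-d-1}/(1+\tau/\beta)$.
\finito

\end{document}
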